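\documentclass[11pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restateA}{Theorem~\ref{thm:upper} (restated)}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\prAM}{\mathsf{prAM}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Tight Black-Box PCP Theorem for $\AM[k]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
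Can every $k$-round interactive proof be turned into an $O(k)$-round proof whose verifier makes a constant number of queries to the whole transcript? Arnon, Chiesa and Yogev achieved this for $k=O(\log n)$ and left the general case open. We settle the question for black-box transformations. Relative to an oracle, such a proof exists \emph{only} for $k=O(\log n)$, even if the verifier has private coins and each query returns an entire message.

More generally, we determine the relativized tradeoff between rounds, running time and queries, up to a constant factor. In polynomial time and with $K\ge k$ rounds, the number of queries needed is $\Theta\big(1+k/(\log n\cdot\log(2K/k))\big)$. Without oracles, the upper bound holds for single-bit queries and gives new hardness of approximation for stochastic constraint satisfaction.

The upper bound uses PCPs of Proximity, randomness-efficient error reduction and a multiscale family of schedules. The lower bound builds a cheating prover by planting the honest prover's strategy in a random false instance.
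\end{abstract}

\section{Introduction}

\subsection{Background: PCP theorems for interactive proofs}

In a \emph{$K$-round stochastic CSP}, two players take turns assigning blocks of variables of a constraint satisfaction problem. Arthur chooses his values at random, and Merlin tries to satisfy as many constraints as he can. Let $\AM[k]$ be the class of languages with $k$-round interactive proofs. The natural analogue of the PCP Theorem~\cite{ALMSS} for this class would say that it is $\AM[k]$-hard to approximate the value of an $O(k)$-round stochastic CSP to within a constant. In the language of \emph{Interactive Oracle Proofs (IOPs)}~\cite{BCS,RRR}, every language in $\AM[k]$ would then have an $O(k)$-round proof whose verifier reads $O(1)$ bits in total.

Such theorems are known at both ends of the range. Condon, Feigenbaum, Lund and Shor~\cite{CFLS} proved $\PSPACE$-hardness for polynomially many rounds, and Drucker~\cite{Dru} proved $\AM$-hardness for one round. For general $k$, Arnon, Chiesa and Yogev~\cite{ACYa} gave a $k$-round IOP that reads $O(1)$ bits \emph{of each message}. This yields a gap of $\Omega(1/k)$.

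The obstacle to a constant gap is that a constant-query verifier ignores almost every round, while cheating in a single round can ruin an interactive proof. In a second paper, the same authors~\cite{ACYb} overcame this for $k=O(\log n)$. They run $\binom{2k}{k}$ copies of the protocol, one on each $k$-subset of $2k$ rounds. For larger $k$ their method gives $O(k/\log n)$ queries. They also obtained constant query complexity for all $k$ for ``interactively reducible'' protocols such as sumcheck. The case of arbitrary protocols with $k=\omega(\log n)$ remained open. Arnon, Bhangale, Chiesa and Yogev~\cite{ABCY} give conditional limitations on IOPs with many fewer queries than rounds. We know of no earlier lower bound that explains the threshold $\log n$.

\subsection{Our results}

We consider turning a $k$-round proof on inputs of length $n\ge 2$ into a $K$-round proof that runs in time $T^{O(1)}$. Throughout, $k=k(n)$ is polynomially bounded and polynomial-time computable, and
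\[
32\le k\le K\le T,\qquad n\le T .
\]
The number of queries is governed by the quantity
\begin{equation}\label{eq:Q}
Q:=\frac{k}{c\cdot\log T\cdot\log(2cK/k)},\qquad\text{where } c:=\frac{\log T}{\log n}.
\end{equation}
Replacing $T$ by a fixed power of $T$ changes $Q$ by at most a constant factor. For polynomial $T$ we have $Q=\Theta\big(k/(\log n\cdot\log(2K/k))\big)$.

In Section~\ref{sec:upper} we prove the following upper bound. Here $\prAM[k]$ is the promise version of $\AM[k]$.

\begin{thm}\label{thm:upper}
Let $K,T$ be polynomial-time computable.
\begin{itemize}
\item[(\ref{thm:upper}.i)] It is $\prAM[k]$-hard, under deterministic $T^{O(1)}$-time reductions, to distinguish $K$-round stochastic $2$-CSPs of value $1$ from those of value at most $1-\Omega(1/(1+Q))$. Hence every problem in $\prAM[k]$ has a $K$-round public-coin IOP of length $T^{O(1)}$ that reads $O(1+Q)$ bits of the transcript.
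\item[(\ref{thm:upper}.ii)] Relative to every oracle, every problem in $\prAM[k]$ has a $K$-round verifier of cost $T^{O(1)}$ that reads $O(1+Q)$ of the prover's messages.
\end{itemize}
\end{thm}

The \emph{cost} of a verifier bounds both its running time and the total length of the prover's messages. Part (\ref{thm:upper}.ii) counts messages because the PCP Theorem itself does not relativize. Our construction, like the general one of~\cite{ACYb}, needs the code of the original verifier only to go from reading a few messages to reading a few bits. Counting messages thus grants that step for free and isolates the problem of ignoring rounds.

Our main result, proved in Section~\ref{sec:lower}, shows that this bound is optimal for every choice of the parameters.

\begin{thm}\label{thm:lower}
For every $k$ there are an oracle $A$ and a unary language $\cL\in\AM[k]^A$ with the following property. If a $K$-round verifier of cost $T$ decides $\cL$ relative to $A$ and reads at most $q$ of the prover's messages, then $q\ge\lfloor Q/8000\rfloor$ for all sufficiently large $n$.
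\end{thm}

The verifier in Theorem~\ref{thm:lower} may use private coins, may choose adaptively which messages to read, and may err on both sides. The honest prover is unrestricted. Setting $Q=O(1)$ gives the following consequences.

\begin{cor}\label{cor:constant}
\leavevmode
\begin{itemize}
\item[(\ref{cor:constant}.i)] Let $K$ be polynomially bounded and polynomial-time computable. If $k=O(\log n\cdot\log(2K/k))$, then $K$-round stochastic CSPs are $\prAM[k]$-hard to approximate within a constant, under polynomial-time reductions. Otherwise, relative to $A$, some language in $\AM[k]$ has no $K$-round verifier of polynomial cost that reads $O(1)$ messages. For $K=O(k)$, the threshold is therefore $k=\Theta(\log n)$.
\item[(\ref{cor:constant}.ii)] Let $k\ge2\log n$ and put $t^*:=\sqrt{k\log n/\log(k/\log n)}$. Then $k$-round stochastic CSPs are $\prAM[k]$-hard to approximate within a constant, under reductions running in time $2^{O(t^*)}$. Relative to $A$, some language in $\AM[k]$ has no $k$-round verifier of cost $2^{o(t^*)}\ge n$ that reads $O(1)$ messages.
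\end{itemize}
\end{cor}

\begin{proof}
Part (\ref{cor:constant}.i) is the case of polynomial $T$. For (\ref{cor:constant}.ii), put $\kappa=k/\log n$. When $K=k$ we have $Q=\kappa/(c^2\log 2c)$. This is bounded for $c=\Theta(\sqrt{\kappa/\log\kappa})$ and tends to infinity for $c=o(\sqrt{\kappa/\log\kappa})$.
\end{proof}

For example, constant-gap stochastic CSPs with $\log^2 n$ rounds are hard for $\AM[\log n\log\log n]$. The new part of the upper bound is the factor $\log(2cK/k)$ in~\eqref{eq:Q}. The remaining factors are what one gets by combining the method of~\cite{ACYb} with the round speed-up of Babai and Moran~\cite{BM}. Theorem~\ref{thm:lower} shows that there is no further factor to gain.

We stress that Theorem~\ref{thm:lower} is a relativized statement. It does not refute the unrelativized PCP theorem for $\AM[k]$, and any refutation would prove $\NP\neq\PSPACE$. Nor does it cover arithmetization, which gives constant query complexity once $K$ is a large enough polynomial~\cite{CFLS}. It shows that going beyond Theorem~\ref{thm:upper} requires a nonrelativizing idea already at the level of whole messages.

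\subsection{Our methods}

For the upper bound, Merlin ends the interaction with a PCP of Proximity showing that the transcript is close to a valid one. Closeness lets him alter a small fraction of Arthur's coins. Following Drucker~\cite{Dru}, we make the error exponentially small in the \emph{number of coins}, so that even a Hamming neighborhood of the harmful coin strings is negligible.

With many rounds, Merlin can also alter a small fraction of the rounds completely. As in~\cite{ACYb}, we run copies of the protocol on many schedules. In our schedules each move is spread over a window of rounds, and the error reduction lets a copy survive damage to a small fraction of every window. The damage cannot be concentrated at all window lengths at once. Trying every dyadic length gains the factor $\log(2cK/k)$.

For the lower bound, a `yes' instance is a game with a single random winning strategy. In a `no' instance Merlin has many hidden legal moves, each with a short list of guesses for Arthur's next challenge. He wins if one of his guesses is right, which is unlikely. A prover who could postpone his moves, however, would see the challenges first and choose moves with the right guesses. Our cheating prover sends garbage during a sparse random family of time intervals, and so postpones his moves to the end of each interval. A verifier that reads few messages does not notice. The guessing game and the dyadic intervals are reminiscent of the concurrent zero-knowledge simulators of Richardson and Kilian~\cite{RK} and Kilian and Petrank~\cite{KP}.

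The difficulty is that the new protocol need not run copies of the old one. Its messages are arbitrary functions of the honest strategy, so we must first say when a move has been made. For this we use the density-restoring partitions from communication complexity~\cite{GLMWZ,GPW}. Moves that have not yet been made then have high min-entropy, and a second-moment calculation shows that they can be planted in a random `no' instance without noticeably changing its distribution. This calculation is in the spirit of the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. Reversing the planting by Bayes' rule gives a prover for a `no' instance that is fixed in advance.

\section{Preliminaries}

\subsection{Basic definitions}

Logarithms are to base $2$, except for $\ln$. We write $[m]=\{1,\dots,m\}$. A \emph{dyadic interval} is a set $\{i2^j+1,\dots,(i+1)2^j\}$ with $i,j\ge0$. Any two dyadic intervals are nested or disjoint. We write $H$ for the binary entropy function. For $\alpha\le1/2$, a Hamming ball of radius $\alpha N$ in $\bits^N$ has at most $2^{H(\alpha)N}$ points. The relative Hamming distance from a string to the empty set is taken to be $1$. Distances between distributions are in total variation.

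\subsection{Games and $\prAM[k]$}

In each round of a \emph{$k$-round game}, Arthur sends a uniformly random \emph{challenge} and Merlin sends a \emph{reply}, both of prescribed length. A predicate then accepts or rejects the play. For a history $h$ of complete rounds, let $\val(h)$ be the acceptance probability from $h$ under Merlin's best strategy. Before the last round is over,
\[
\val(h)=\bE_r\max_m\val(h,r,m).
\]
The \emph{value} of the game is the value of the empty history.

A promise problem is in $\prAM[k]$ if a polynomial-time predicate defines, for each input of length $n$, a $k(n)$-round game with messages of polynomial length, whose value is $1$ on `yes' instances and at most $1/3$ on `no' instances. Private coins and two-sided error do not enlarge this class~\cite{GS,FGMSZ,BM}.

\subsection{Stochastic CSPs and message-reading verifiers}

A \emph{$K$-round stochastic $2$-CSP} is a list of constraints, each on at most two variables, together with a partition of the variables into $2K$ ordered blocks. Arthur and Merlin assign the blocks alternately, beginning with Arthur. Arthur's variables are uniformly random bits. Merlin's variables range over alphabets of size bounded by an absolute constant. The \emph{value} is the expected fraction of satisfied constraints under Merlin's best strategy.

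A \emph{$K$-round verifier} is a probabilistic oracle machine. In each round it sends a message, and the prover answers with a string of prescribed length. The verifier sees an answer only if it chooses to \emph{read} it, which it may do at any later time. It has \emph{cost} $T$ if its running time and the total length of the answers are both at most $T$. Bounds on the rounds, the cost and the number of messages read are required to hold for all oracles, provers and coins. The verifier \emph{decides} a problem if some prover makes it accept each `yes' instance with probability at least $2/3$, and no prover makes it accept a `no' instance with probability above $1/3$.

\subsection{PCPPs, codes, and extractors}

The upper bound uses three known results. The first is Dinur's construction of PCPs of Proximity (PCPPs), a notion introduced in~\cite{BGHSV,DR}.

\begin{thm}[{\cite[Cor.~9.3]{Din}}]\label{thm:pcpp}
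There are a constant $\beta>0$ and a polynomial-time algorithm that maps a Boolean circuit $C(y)$ to a $2$-CSP $\psi(y,z)$, with $z$ over a fixed alphabet, such that the following holds. If $C(y)=1$, then some $z$ satisfies all constraints of $\psi(y,\cdot)$. If $y$ has relative distance $\delta$ from $C^{-1}(1)$, then every $z$ violates at least a $\beta\delta$ fraction of them.
\end{thm}

\begin{thm}[\cite{Jus}]\label{thm:code}
There is a family of binary codes $E$ of constant rate and constant relative distance for which encoding, recognizing codewords and inverting $E$ all take polynomial time.
\end{thm}

We fix a constant $0<\alpha<1/4$ such that $H(2\alpha)\le1/4$ and $E$ has relative distance greater than $2\alpha$.

\begin{thm}[\cite{GUV}]\label{thm:ext}
For all $N$, $a\le N/4$ and $\delta>0$ there is a function $\Ext:\bits^N\times[D]\to\bits^a$, with $D=(N/\delta)^{O(1)}$ and computable in time $(N/\delta)^{O(1)}$, such that the following holds. If $x$ has min-entropy at least $N/2$ and $y\in[D]$ is uniform and independent of $x$, then $(y,\Ext(x,y))$ is $\delta$-close to uniform.
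\end{thm}

\section{Robust Games and Schedules}\label{sec:tools}

This section prepares the proof of Theorem~\ref{thm:upper}. The first lemma is a quantitative form of the Babai--Moran speed-up~\cite{BM}.

\begin{lem}\label{lem:speed}
Let $G$ be a $k$-round game whose messages have length $n^{O(1)}$, and let $s\ge1$ be an integer. There is a $\lceil k/s\rceil$-round game $G'$ that has value $1$ if $G$ has value $1$, and value at most $1/2$ if $G$ has value at most $1/3$. Its messages have length $n^{O(s)}$, and its predicate is computable in time $n^{O(s)}$ with oracle access to that of $G$.
\end{lem}

\begin{proof}
Let replies in $G$ have $b$ bits. Put $\delta=1/(6k)$ and let $D$ be the least power of two that is at least $b/\delta^2$. Each round of $G'$ extends a current history of $G$ by $s$ rounds, or possibly fewer in the last round. Arthur sends a complete $D$-ary tree of that depth, with an independent challenge at every node other than the root. Merlin gives a reply at each of these nodes. At the start of the next round, Arthur picks a uniformly random path from the root to a leaf, and this path is appended to the history. After the last round, the predicate checks that all paths of the last tree complete the history to an accepting play. Value $1$ is clearly preserved.

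For a history $h$ and a random tree of depth $i$, let $W_i(h)$ be the maximum, over Merlin's replies, of the average value of the histories at the leaves. Then $W_0(h)=\val(h)$, and
\[
W_i(h)=\frac1D\sum_{j=1}^D\max_m W^{(j)}_{i-1}(h,r_j,m),
\]
where $r_j$ is the challenge at the $j$-th child and the superscript refers to its subtree. For $i\ge1$ this is an average of $D$ independent $[0,1]$-valued variables. By Hoeffding's lemma, the expected maximum of $2^b$ such averages exceeds the largest of their expectations by at most $\sqrt{b/D}\le\delta$. Induction on $i$ gives $\bE\,W_i(h)\le\val(h)+i\delta$. A backward induction over the rounds of $G'$ now shows that its value exceeds that of $G$ by at most $k\delta=1/6$.
\end{proof}

Next we make harmful challenges exponentially rare, using the error reduction of Bellare, Goldreich and Goldwasser~\cite{BGG} in the extractor form of Zuckerman~\cite{Zuc}. Let $G'$ have $k'$ rounds and $a$-bit challenges. Let $N\ge4a$, and take $\Ext$ from Theorem~\ref{thm:ext} with $\delta=1/(4k')$. The game $G'_N$ consists of $D$ parallel copies of $G'$. In each round Arthur sends $x\in\bits^N$, copy $y$ receives the challenge $\Ext(x,y)$, and Merlin replies in every copy. A play is accepted if all copies accept.

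For a history $h$ of $G'_N$, let $h_y$ be the history of copy $y$ and put $\Phi(h):=\bE_y\val(h_y)$. On the empty history $\Phi$ equals the value of $G'$, and on an accepting play it equals $1$. If $h$ has fewer than $k'$ rounds, define
\[
\Bad(h):=\{x\in\bits^N:\ \Phi(h,x,m)>\Phi(h)+1/(4k')\text{ for some reply }m\}.
\]

\begin{lem}\label{lem:robust}
A uniformly random $x\in\bits^N$ is within relative distance $2\alpha$ of $\Bad(h)$ with probability at most $2^{-N/4}$.
\end{lem}

\begin{proof}
The function $f(y,r)=\max_m\val(h_y,r,m)$ takes values in $[0,1]$ and has mean $\Phi(h)$. Every $x\in\Bad(h)$ satisfies $\bE_yf(y,\Ext(x,y))>\Phi(h)+\delta$. By Theorem~\ref{thm:ext}, applied to the uniform distribution on $\Bad(h)$, we get $|\Bad(h)|<2^{N/2}$. The neighborhood in question therefore has at most $2^{N/2+H(2\alpha)N}\le2^{3N/4}$ points.
\end{proof}

We now define the schedules. Let $w,L,K_0$ be powers of two with $8w\le L\le K_0$. A \emph{frame} is a dyadic subinterval of $[K_0]$ of length $L2^j$, where
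\[
0\le j<J:=\log(2K_0/L).
\]
A frame is divided into $L$ equal intervals called \emph{windows}, and also into $8w$ equal intervals called \emph{pieces}. A \emph{schedule} is a frame together with a choice of $4w$ of its pieces. The windows of the schedule are the $L/2$ windows inside the chosen pieces. There are at most $K_02^{8w}$ schedules.

\begin{lem}\label{lem:schedule}
Let $\mu:=\min\{1/16,\ wJ/(8L)\}$. For every $\cB\subseteq[K_0]$ with $|\cB|\le\alpha\mu K_0$, there is a schedule all of whose windows $W$ satisfy $|W\cap\cB|\le\alpha|W|$.
\end{lem}

\begin{proof}
We use a Calder\'on--Zygmund decomposition. Call a dyadic subinterval $I$ of $[K_0]$ \emph{heavy} if $|I\cap\cB|>\alpha|I|$, and let $\cM$ be the family of maximal heavy intervals. These are disjoint, so their total length is at most $\mu K_0$.

Choose $j\in\{0,\dots,J-1\}$ uniformly, and then a uniformly random frame $F$ of length $L2^j$. Let $X$ be the fraction of $F$ covered by $\cM$. Let $Y$ count the intervals $I\in\cM$ with $I\subseteq F$ and $|I|\ge2^j$. Then $\bE X\le\mu\le1/16$, and
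\[
\bE Y\le\sum_{I\in\cM}\frac1J\sum_{j:\,2^j\le|I|}\frac{L2^j}{K_0}\le\frac{2L}{JK_0}\sum_{I\in\cM}|I|\le\frac{2L\mu}{J}\le\frac w4 .
\]
By Markov's inequality, some frame $F$ has $X\le1/4$ and $Y\le w$.

Suppose a piece of $F$ contains a heavy window. This window lies in some $I\in\cM$. Since $X<1$, the interval $I$ does not contain $F$, so it is counted by $Y$. The piece either lies inside $I$ or contains $I$. At most $2w$ pieces are of the first kind, because $X\le1/4$. At most $w$ are of the second kind, because $Y\le w$. This leaves at least $5w$ pieces with no heavy window, and we choose $4w$ of them.
\end{proof}

\section{A PCP Theorem for $\prAM[k]$}\label{sec:upper}

We prove Theorem~\ref{thm:upper} in the following slightly stronger form.

\begin{restateA}
There is an absolute constant $\eps>0$ such that every problem in $\prAM[k]$ has a deterministic $T^{O(1)}$-time reduction to $K$-round stochastic $2$-CSPs with the following properties. On a `yes' instance, Merlin can satisfy all constraints with probability $1$. On a `no' instance, under every strategy, at least an $\eps/(1+Q)$ fraction of the constraints is violated with probability at least $1-2^{-n}$.

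Relative to every oracle, every problem in $\prAM[k]$ is decided by a $K$-round verifier of cost $T^{O(1)}$ that reads $O(1+Q)$ messages.
\end{restateA}

\begin{proof}
We first choose the parameters. Apply Lemma~\ref{lem:speed} to the game of the given instance with $s=\lceil32c\rceil$, so that $n^{O(s)}=T^{O(1)}$. Add dummy rounds until the number $k'$ of rounds of $G'$ is a power of two and at least $2$. Put $L=4k'$. Then
\[
8\le L\le \frac{k}{4c}+8\le\frac k2 .
\]
Let $K_0$ be the largest power of two not exceeding $K$, so that $L\le K_0$. We use $K_0$ rounds and leave the others empty. Let $w$ be the smaller of $L/8$ and the least power of two that is at least $\log T$. The number $S$ of schedules is then $T^{O(1)}$.

The quantity $\mu$ of Lemma~\ref{lem:schedule} satisfies
\begin{equation}\label{eq:mu}
\mu\ge\frac1{128(1+Q)}.
\end{equation}
Indeed, if $w=L/8$ then $\mu\ge1/64$. If $k<32c$ then $L\le16$ and $\mu\ge1/128$. In the remaining case $w\ge\log T$ and $L\le k/(2c)$. Then $J\ge\log(K/L)\ge\log(2cK/k)$, and so $wJ/(8L)\ge1/(4Q)$.

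Next we describe the interaction. Let $a$ be the challenge length of $G'$, and put $\ell=4(a+n+\lceil\log(Sk')\rceil)$. In round $t$, Arthur sends $\rho_t\in\bits^\ell$ and Merlin sends a binary string $u_t$. All the $u_t$ have the same length $T^{O(1)}$. Merlin is supposed to send $u_t=E(M_t)$, where $M_t$ has one slot for each schedule.

Consider a schedule with windows $W_1,\dots,W_{2k'}$, listed in order, and put $N=\ell|W_1|$. This schedule carries a play of $G'_N$. The $i$-th challenge $x_i$ is the concatenation of the strings $\rho_t$ for $t\in W_{2i-1}$. In every round of $W_{2i}$, the slot of the schedule is supposed to hold the whole history $(x_1,m_1,\dots,x_i,m_i)$.

Call a transcript $(\rho_t,u_t)_{t\le K_0}$ \emph{valid} if every $u_t$ is a codeword and every schedule carries an accepting play in this way. Validity can be checked in time $T^{O(1)}$. On a `yes' instance Merlin can always produce a valid transcript, by following a winning strategy on each schedule.

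Say that two transcripts \emph{disagree} in round $t$ if their strings $\rho_t$, or their strings $u_t$, differ in more than an $\alpha$ fraction of positions.

\begin{clm}\label{clm:far}
On a `no' instance, under every strategy of Merlin, the following holds with probability at least $1-2^{-n}$. The actual transcript disagrees with every valid transcript in more than $\alpha\mu K_0$ rounds.
\end{clm}

\begin{proof}[Proof (of Claim~\ref{clm:far})]
Decode each actual $u_t$ to a nearest codeword. For each schedule and each $i\ge1$, let $h_i$ be the most frequent content of its slot during $W_{2i}$. Break ties by a fixed rule, and use a fixed $i$-round history if the content is malformed. Let $h_0$ be empty. The history $h_{i-1}$ is determined before any bit of $x_i$ is sent. By Lemma~\ref{lem:robust} and a union bound, the following holds except with probability $Sk'2^{-\ell/4}\le2^{-n}$:
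\begin{equation}\label{eq:far}
\text{for every schedule and every $i$, the string $x_i$ is more than $2\alpha$-far from $\Bad(h_{i-1})$.}
\end{equation}

Assume~\eqref{eq:far}. Suppose a valid transcript disagrees with the actual one on a set $\cB$ of at most $\alpha\mu K_0$ rounds. Take the schedule given by Lemma~\ref{lem:schedule}, and let $(\hat x_1,\hat m_1,\dots,\hat x_{k'},\hat m_{k'})$ be the accepting play that it carries in the valid transcript.

In a round outside $\cB$, the actual $u_t$ decodes to the codeword of the valid transcript. Such rounds form a majority of every window, so $h_i=(\hat x_1,\hat m_1,\dots,\hat x_i,\hat m_i)$ for all $i$. Also, $\hat x_i$ and $x_i$ differ in at most a $2\alpha$ fraction of positions: at most $\alpha$ from the rounds in $\cB$, and at most $\alpha$ from the others. Hence $\hat x_i\notin\Bad(h_{i-1})$ for all $i$. It follows that $\Phi(h_{k'})\le1/2+1/4<1$, although $h_{k'}$ is accepting. This is a contradiction.
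\end{proof}

To obtain the CSP, repeat each $\rho_t$ exactly $|u_t|$ times and each $u_t$ exactly $\ell$ times. All $2K_0$ parts of the transcript then have equal length. Let $C$ be a circuit of size $T^{O(1)}$ that accepts exactly the repeated forms of valid transcripts. Apply Theorem~\ref{thm:pcpp} to $C$ and identify all copies of each variable. Add the proof variables $z$ to Merlin's last block.

On a `yes' instance Merlin can satisfy every constraint. On a `no' instance, in the event of Claim~\ref{clm:far}, the repeated transcript has relative distance at least $\alpha^2\mu/2$ from $C^{-1}(1)$. At least a $\beta\alpha^2\mu/2$ fraction of the constraints is then violated, and~\eqref{eq:mu} gives the stated gap. Testing $O(1+Q)$ random constraints after the interaction gives the IOP.

For the relativized statement, note that everything before the use of Theorem~\ref{thm:pcpp} treats the original predicate as an oracle. In place of $z$, Merlin appends a copy of the transcript to his last message. The verifier reads this copy and checks that it is valid. It then compares the copy with the actual transcript in $\lceil3/(\alpha\mu)\rceil=O(1+Q)$ independent random rounds. By Claim~\ref{clm:far}, it accepts a `no' instance with probability at most $2^{-n}+e^{-3}<1/3$.
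\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We begin with the hard instances. Fix $n$. Let $R$ be the least power of two that is at least $3kn$, and put $\lambda=32(k+n)\log R$. We consider $k$-round games with challenges in $[R]$ and replies in $\bits^\lambda$.

Let $\cN=\bigcup_{i=1}^k[R]^i$ be the set of \emph{nodes}. The children of a node $v$ of depth less than $k$ are the nodes $(v,r)$ with $r\in[R]$. A play $(r_1,m_1,\dots,r_k,m_k)$ consists of the $k$ \emph{pairs} $(v_i,m_i)$, where $v_i=(r_1,\dots,r_i)$. We use two kinds of predicates.
\begin{itemize}
\item A \emph{labeling} is a map $\sigma:\cN\to\bits^\lambda$. The predicate $A_\sigma$ accepts a play if $m_i=\sigma(v_i)$ for all $i$. This game has value $1$.
\item A \emph{table} $\tau$ assigns to each pair $(v,m)$ either the symbol $\bot$ or an $n$-element subset of $[R]$. The predicate $B_\tau$ accepts a play if $\tau(v_i,m_i)\ne\bot$ for all $i$, and $r_{i+1}\in\tau(v_i,m_i)$ for some $i<k$. Since $r_{i+1}$ is drawn after $m_i$ is sent, this game has value at most $kn/R\le1/3$.
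\end{itemize}

\begin{lem}\label{lem:main}
Let $1\le q\le Q/8000$. Let $V$ be a $K$-round verifier with oracle access to a predicate and otherwise unlimited computing power. Suppose that $V$ makes at most $T$ oracle queries and reads at most $q$ messages, and that the prover's messages have total length at most $T$. If for every $\sigma$ some prover makes $V^{A_\sigma}$ accept with probability at least $2/3$, then for some $\tau$ some prover makes $V^{B_\tau}$ accept with probability at least $3/5$.
\end{lem}

The proof takes up most of this section. We may assume that $V$ respects its bounds whatever answers it receives, by stopping it when it would exceed them. Let $\omega$ denote its coins. For each $\sigma$, fix a deterministic prover $P_\sigma$ as in the hypothesis.

The assumption $Q\ge8000$ implies $\log T\le k$ and $k\ge8000c$. Our choice of $\lambda$ gives
\begin{equation}\label{eq:sizes}
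|\cN|\le2^{\lambda/8},\qquad R^n\le2^{\lambda/8},\qquad K\le T\le2^{\lambda/32},\qquad\lambda\ge1200 .
\end{equation}
Put
\[
d=\lceil c\rceil,\qquad g=\lfloor(k-1)/d\rfloor,\qquad j_0=\lceil\log(4K/g)\rceil .
\]
Then $n^d\ge T$ and $g\ge k/(4c)$. Moreover $2\le j_0\le\log(32cK/k)\le5\log(2cK/k)$, and $\ln(100T)\le2\log T$. Therefore
\begin{equation}\label{eq:q}
q\le\frac{g}{200\,j_0\ln(100T)} .
\end{equation}

\subsection{When a move is made}

A \emph{state} is a pair $(X,I)$, where $I\subseteq\cN$ and $X$ is a nonempty set of labelings that all agree on $I$. It is \emph{dense} if, for every $U\subseteq\cN\setminus I$ and every assignment $\xi$ of labels to $U$,
\[
\Pr_{\sigma\in X}[\sigma|_U=\xi]\le2^{-3\lambda|U|/4}.
\]

Given $\sigma$ and verifier messages $a_1,a_2,\dots$, we define dense states $(X_t,I_t)$ with $\sigma\in X_t$. Initially $X_0$ is the set of all labelings and $I_0=\emptyset$. In round $t$, let $u_t$ be the answer of $P_\sigma$ to $a_1,\dots,a_t$. Let $X^*$ be the set of labelings in $X_{t-1}$ whose provers give the same answer. We partition $X^*$ by the following deterministic procedure from~\cite{GPW}, starting with $X'=X^*$.
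\begin{quote}
While $X'$ is nonempty, choose an inclusion-maximal $U\subseteq\cN\setminus I_{t-1}$ for which some $\xi$ has $\Pr_{\sigma'\in X'}[\sigma'|_U=\xi]\ge2^{-3\lambda|U|/4}$. (The empty set always has this property.) Remove the part $\{\sigma'\in X':\sigma'|_U=\xi\}$ from $X'$.
\end{quote}
Let $X_t$ be the part containing $\sigma$, and put $I_t=I_{t-1}\cup U$ for the set $U$ of that part. The new state is dense, since a violating set could be added to $U$, contradicting maximality.

The \emph{record} after round $t$ is $Z_t=(a_s,u_s,X_s,I_s)_{s\le t}$. For fixed $a_1,\dots,a_t$, the labelings that produce $Z_t$ are exactly the members of $X_t$. A pair $(v,m)$ is \emph{known in $Z_t$} if $v\in I_t$ and $m$ is the common label of $v$ in $X_t$. A node is \emph{born} in the first round $t$, if there is one, for which $I_t$ contains the node or one of its descendants. Birth times are nondecreasing along every downward path.

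\subsection{Delaying the prover}

We choose a random partition $\cP$ of $[K]$ into intervals, called \emph{blocks}. Let $K_1<2K$ be the least power of two that is at least $K$. Select each dyadic subinterval of $[K_1]$ of length $2,4,\dots,2^{j_0}$ independently with probability $\theta=1/(100qj_0)$. The blocks are the nonempty intersections of the maximal selected intervals with $[K]$, together with the remaining single rounds. A round is \emph{silent} if it is not the last round of its block. Each fixed round is silent with probability at most $j_0\theta=1/(100q)$.

\begin{clm}\label{clm:blocks}
Let $b_1\le\dots\le b_k$ be fixed elements of $[K]$. With probability at least $1-1/(100T)$, some $d+1$ consecutive terms of this sequence lie in one block.
\end{clm}

\begin{proof}
Consider the $g$ intervals $[b_{1+(i-1)d},\,b_{1+id}]$ for $i\in[g]$. If one of them is a single point, we are done. Otherwise, associate with each of them the smallest dyadic interval containing it. Each of the $g$ intervals contains the two central points of its dyadic interval. Any two of the $g$ intervals share at most one point, so the $g$ dyadic intervals are distinct.

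Fewer than $K_1/2^{j_0}\le g/2$ dyadic subintervals of $[K_1]$ are longer than $2^{j_0}$. At least $g/2$ of ours are therefore eligible for selection. By~\eqref{eq:q}, the probability that none is selected is at most $e^{-\theta g/2}\le1/(100T)$.
\end{proof}

We compare two experiments. Both use independent $\cP$, $\omega$ and a uniformly random $\sigma$. In both, the records are computed from $\sigma$ and the messages sent by $V$.
\begin{itemize}
\item In the \emph{honest experiment}, $V^{A_\sigma}$ interacts with $P_\sigma$. The execution does not depend on $\cP$.
\item In the \emph{delayed experiment}, $V$ is sent an all-zero string in each silent round and $u_t$ in each other round $t$. An oracle query is answered $1$ exactly if all of its $k$ pairs are known in $Z_t$, where $t$ ends the most recently completed block. Initially $t=0$.
\end{itemize}

Fix $\cP$. In the delayed experiment, everything $V$ does between the completion of one block and the completion of the next is determined by $\omega$ and the record at the end of the former. The same holds before the first block is complete and after the last. Consequently, in this experiment, for every $t$,
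\begin{equation}\label{eq:uniform}
\text{conditioned on $\cP$, $\omega$ and $Z_t$, the labeling $\sigma$ is uniform on $X_t$.}
\end{equation}

Call a query in the delayed experiment \emph{lucky} if it is answered $0$ and its first unknown pair $(v,m)$ has $m=\sigma(v)$. Call an execution of the delayed experiment \emph{good} if:
\begin{enumerate}
\item[(a)] $V$ accepts;
\item[(b)] no query is lucky;
\item[(c)] $|I_K|\le T$;
\item[(d)] the path to each node of depth $k$ in $I_K$ has $d+1$ consecutive nodes born in one block.
\end{enumerate}

\begin{clm}\label{clm:good}
The delayed experiment is good with probability at least $0.62$.
\end{clm}

\begin{proof}
In a lucky query the node $v$ lies outside the current set $I_t$. By~\eqref{eq:uniform} and density, the expected number of lucky queries is at most $T2^{-3\lambda/4}$. So (b) fails with probability at most $1/100$.

For (c), consider the deficiency $\Delta_t=\lambda|\cN\setminus I_t|-\log|X_t|$. It is nonnegative, and $\Delta_0=0$. Let $X'$ be the remainder from which the part $X_t$ was removed. Since $|X_t|\ge2^{-3\lambda|I_t\setminus I_{t-1}|/4}|X'|$,
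\[
\Delta_t-\Delta_{t-1}\le\log\frac{|X_{t-1}|}{|X^*|}+\log\frac{|X^*|}{|X'|}-\frac\lambda4|I_t\setminus I_{t-1}| .
\]
Condition on $\cP$, $\omega$ and $Z_{t-1}$, which determine $a_t$. By~\eqref{eq:uniform}, the expectation of the first term is the entropy of $u_t$, and so is at most its length $|u_t|$. If the successive parts of $X^*$ have relative sizes $p_1,p_2,\dots$, then the second term has conditional expectation
\[
\sum_ip_i\log\frac1{1-p_1-\dots-p_{i-1}}\le\int_0^1\log\frac1{1-x}\,dx<2 .
\]
Summing over $t$ gives $(\lambda/4)\,\bE|I_K|\le T+2K\le3T$. So (c) fails with probability at most $12/\lambda\le1/100$.

Now consider the honest experiment, which is independent of $\cP$. It rejects with probability at most $1/3$. It reads a silent round with probability at most $1/100$. By Claim~\ref{clm:blocks} and a union bound over at most $T$ paths, it satisfies (c) but not (d) with probability at most $1/100$.

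Run the two experiments with the same $\cP$, $\omega$ and $\sigma$. A query that is not lucky receives the same answer as it would from $A_\sigma$. Thus the executions coincide unless the honest one reads a silent round or the delayed one makes a lucky query. If none of the five events above occurs, the delayed execution is good. This has probability at least $2/3-4/100>0.62$.
\end{proof}

We now specify the guesses that the cheating prover will need. Let $v$ be a node that is born, and let $t$ be the last round of the block in which it is born. The \emph{weight} of a node at time $t$ is the number of elements of $I_t$ in the subtree rooted at it. Let $S_v\subseteq[R]$ index the $n$ children of $v$ of greatest weight at time $t$, with ties broken by a fixed rule. For $v$ of depth $k$, put $S_v=[n]$. If a block ends at $t'$ and $v\in I_{t'}$, then $S_v$ is determined by $\cP$ and $Z_{t'}$.

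\begin{clm}\label{clm:guess}
In a good execution, every node $(r_1,\dots,r_k)\in I_K$ satisfies $r_{i+1}\in S_{(r_1,\dots,r_i)}$ for some $i<k$.
\end{clm}

\begin{proof}
Take $d+1$ consecutive nodes of the path that are born in one block, and consider their weights at the end of this block. The lowest of them has weight at least $1$. Suppose the path steps from one of them, $v$, to the next, $(v,r)$, with $r\notin S_v$. Then $n$ other children are at least as heavy as $(v,r)$, so $v$ has at least $n+1$ times its weight. If this happened at all $d$ steps, we would have $|I_K|\ge(n+1)^d>T$, contrary to (c).
\end{proof}

\subsection{Planting the moves in a `no' instance}

Put $\pi=2^{-\lambda/2}$. Let $\nu$ be the distribution on tables with independent entries, each equal to any given $n$-element set with probability $\pi$ and to $\bot$ otherwise. By~\eqref{eq:sizes}, an entry differs from $\bot$ with probability at most $R^n\pi\le2^{-3\lambda/8}$.

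Fix $\cP$. Let its blocks end at $t_1<\dots<t_p=K$, put $t_0=0$, and write $Z^{(j)}=Z_{t_j}$. For a record $Z$ at the end of a block, let $\nu[Z]$ be the distribution obtained by drawing $\tau$ from $\nu$ and then setting $\tau(v,m):=S_v$ for every pair $(v,m)$ known in $Z$. In particular $\nu[Z^{(0)}]=\nu$.

The next claim says that planting the moves of one more block can hardly be detected, even by someone who sees the whole table and all of the verifier's coins.

\begin{clm}\label{clm:plant}
In the delayed experiment, condition on $\omega$ and on $Z^{(j-1)}=Z$. Then the mixture $\bE\,\nu[Z^{(j)}]$ is within distance $\eta:=2^{-\lambda/16}$ of $\nu[Z]$.
\end{clm}

\begin{proof}
Let $(X,I)$ be the last state of $Z$. By~\eqref{eq:uniform}, $\sigma$ is uniform on $X$, and it determines $Z^{(j)}$. The density of $\nu[Z^{(j)}]$ with respect to $\nu[Z]$ is
\[
\Lambda_\sigma(\tau)=\prod_{v\in I_{t_j}\setminus I}\frac{\mathbf 1[\tau(v,\sigma(v))=S_v]}{\pi},
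\]
where $I_{t_j}$ and the sets $S_v$ depend on $\sigma$. The mixture has density $\Lambda=\bE_\sigma\Lambda_\sigma$.

Fix $\sigma,\sigma'\in X$ and consider the expectation of $\Lambda_\sigma\Lambda_{\sigma'}$ under $\nu[Z]$. It factors over the entries of the table. An entry that occurs in only one of the two products contributes $1$. An entry that occurs in both contributes $0$ or $1/\pi$, and it belongs to a node outside $I$ on which $\sigma$ and $\sigma'$ agree. Hence
\[
\bE_\tau[\Lambda_\sigma\Lambda_{\sigma'}]\le\pi^{-|\{v\notin I:\ \sigma(v)=\sigma'(v)\}|}\le\sum_{U\subseteq\cN\setminus I}\pi^{-|U|}\,\mathbf 1\big[\sigma|_U=\sigma'|_U\big].
\]
Average over independent $\sigma,\sigma'\in X$. Density and~\eqref{eq:sizes} give
\[
\bE_\tau\Lambda^2\le\sum_{U\subseteq\cN\setminus I}2^{\lambda|U|/2}\,2^{-3\lambda|U|/4}\le\big(1+2^{-\lambda/4}\big)^{|\cN|}\le1+2\cdot2^{-\lambda/8}.
\]
Since $\bE_\tau\Lambda=1$, the distance is $\frac12\bE_\tau|\Lambda-1|\le\frac12(\bE_\tau\Lambda^2-1)^{1/2}\le\eta$.
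\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We define a randomized prover $P^*$ that is given $\cP$ and a table $\tau$. It maintains a record, initially empty, and sends zeros in silent rounds. In the last round of block $j$, it holds a record $Z$ for the earlier blocks and has received all the verifier's messages in block $j$. It considers all records $Z'$ that extend $Z$ to round $t_j$ and can arise from these messages. It chooses one of them with probability proportional to
\begin{equation}\label{eq:bayes}
|X(Z')|\cdot\nu[Z'](\tau),
\end{equation}
where $X(Z')$ is the last set of labelings in $Z'$. If all these weights vanish, it chooses by a fixed rule. It then sends the answer $u_{t_j}$ listed in $Z'$.

We analyze $P^*$ through a \emph{hybrid experiment}. Here $\tau$ is drawn from $\nu$ and $V$ interacts with $P^*$. Oracle queries are still answered by the rule of the delayed experiment, applied to the record of $P^*$.

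For fixed $\cP$, let $\cD'_j$ be the distribution of $(\omega,Z^{(j)},\tau)$ in the hybrid experiment. Let $\cD_j$ be the distribution obtained by taking $(\omega,Z^{(j)})$ from the delayed experiment and then drawing $\tau$ from $\nu[Z^{(j)}]$. We show by induction that $\cD_j$ and $\cD'_j$ are within distance $j\eta$.

They are equal for $j=0$. Let $j\ge1$. By Claim~\ref{clm:plant}, the marginal of $\cD_j$ on $(\omega,Z^{(j-1)},\tau)$ is within $\eta$ of $\cD_{j-1}$, and so within $j\eta$ of $\cD'_{j-1}$. In both experiments, the verifier's messages in block $j$ are the same function of $(\omega,Z^{(j-1)})$. By~\eqref{eq:uniform} and Bayes' rule, the conditional distribution of $Z^{(j)}$ given $(\omega,Z^{(j-1)},\tau)$ under $\cD_j$ is exactly~\eqref{eq:bayes}. Thus $\cD_j$ and $\cD'_j$ arise by applying the same randomized map to two distributions within distance $j\eta$. This completes the induction. In particular, $\cD_p$ and $\cD'_p$ are within distance $K\eta\le2^{-\lambda/32}\le1/100$.

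Let $\mathcal E$ be the event that $V$ accepts and that every oracle answer it received agrees with $B_\tau$. This event is determined by $(\cP,\omega,Z_K,\tau)$. To bound its probability under $\cD_p$, take a good execution of the delayed experiment and draw $\tau$ from $\nu[Z_K]$.
\begin{itemize}
\item Suppose a query was answered $1$. All its pairs are known in $Z_K$, so $\tau(v_i,m_i)=S_{v_i}$ for every $i$. By Claim~\ref{clm:guess}, $B_\tau$ accepts the query.
\item Suppose a query was answered $0$. It was not lucky, so it contains a pair $(v,m)$ with $m\ne\sigma(v)$. This entry of $\tau$ is not overwritten. Except with probability $2^{-3\lambda/8}$ it equals $\bot$, and then $B_\tau$ rejects the query.
\end{itemize}
Now average over $\cP$. By Claim~\ref{clm:good}, the event $\mathcal E$ has probability at least $0.62-T2^{-3\lambda/8}\ge0.61$ under $\cD_p$. It therefore has probability at least $0.6$ in the hybrid experiment.

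When $\mathcal E$ occurs, the hybrid execution is identical to the real interaction of $V^{B_\tau}$ with $P^*$ on the same random choices. The real interaction thus accepts with probability at least $3/5$, on average over $\cP$ and $\tau$. Fixing the best $\cP$ and $\tau$ proves the Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The oracle $A$ consists of one predicate for each $n\ge2$, of the form $A_\sigma$ or $B_\tau$. Let $\cL$ contain $1^n$ exactly when the $n$-th predicate has the form $A_\sigma$. Plays have polynomial length, so $\cL\in\AM[k]^A$ however the predicates are chosen. The \emph{default} predicate rejects everything; it is $B_\tau$ for the table whose entries are all $\bot$.

Enumerate all verifiers. For each one, let $K(n)$, $T(n)$ and $q(n)$ be the least bounds on its rounds, cost and messages read that satisfy $k\le K\le T$ and $n\le T$. It suffices to treat these least bounds, because $Q$ is decreasing in $K$ and in $T$. If $q(n)<\lfloor Q/8000\rfloor$ for only finitely many $n$, there is nothing to do.

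Otherwise, choose such an $n$ whose predicate has not yet been fixed. On input $1^n$ the verifier can query only finitely many predicates. Set those that are still unfixed, other than the $n$-th, to the default. Apply Lemma~\ref{lem:main}, with $\lfloor Q/8000\rfloor\ge1$ as the bound on the messages read. Either completeness fails for some $A_\sigma$, or soundness fails for some $B_\tau$. Make this the $n$-th predicate, so that the verifier does not decide $\cL$.

Each stage fixes finitely many predicates. Any predicate that is never fixed is set to the default.
\end{proof}

\section{Questions for Further Research}

\begin{itemize}
\item Can arithmetization beat Theorem~\ref{thm:upper} when $K$ is small, say $K=k^{O(1)}$ with $k$ polylogarithmic? Alternatively, does Theorem~\ref{thm:lower} hold in this range when the verifier may query a low-degree extension of the oracle, as in~\cite{AW}?

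\item Is the constant-gap problem for $k$-round stochastic CSPs complete for a natural class when $k=\omega(\log n)$?

\item Our tradeoff concerns constant soundness error. How does it change when the error must be polynomially small?
\end{itemize}

\end{document}
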